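\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\sk}{Sk}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\ns}{NS}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question*}{Question}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\la}{\langle}
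\newcommand{\ra}{\rangle}

\title{Bounding by canonical functions at $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, relative to a supercompact cardinal, it is consistent with CH that every function from $\omega_2$ to $\omega_2$ is dominated by a canonical function at club-many points of cofinality $\omega_1$. The proof uses a countably closed iteration over a model of ZF+DC in which countably closed elementary submodels can be end-extended at many cardinals independently.
\end{abstract}

\maketitle

\section{Introduction}

Can the canonical functions on $\omega_2$ dominate all functions from $\omega_2$ to $\omega_2$, modulo clubs, on the points of cofinality $\omega_1$? Recall that if $\kappa$ is regular and uncountable and $g : \kappa \to \gamma$ is a surjection, then the canonical function $\psi_\gamma$ is given by $\psi_\gamma(\beta) = \ot(g[\beta])$. Modulo clubs, it does not depend on $g$. Let us say that \emph{Bounding holds on} a stationary set $T \subseteq \kappa$ if for every $f : \kappa \to \kappa$, there are $\gamma<\kappa^+$ and a club $C \subseteq \kappa$ such that $f(\beta)<\psi_\gamma(\beta)$ for all $\beta \in C \cap T$. This is one of the basic consequences of the saturation of $\ns_\kappa \rest T$.

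At $\omega_1$, the matter is settled. By Deiser and Donder \cite{dd} and Larson and Shelah \cite{ls}, Bounding on $\omega_1$ is equiconsistent with an inaccessible limit of measurable cardinals, and by \cite{ls} it is compatible with CH. Much less is known at $\omega_2$. Starting from an almost-huge cardinal, Woodin made $\ns_{\omega_2} \rest T$ saturated for \emph{some} stationary $T \subseteq \omega_2 \cap \cof(\omega_1)$ (see \cite{foreman}), and so Bounding holds on that set. Gitik and Shelah \cite{gs} asked whether $\ns_{\mu^+} \rest \cof(\mu)$ itself can be saturated for an uncountable regular $\mu$, and they singled this out among the problems left open by their work. Bounding by canonical functions on $\omega_2 \cap \cof(\omega_1)$ is a natural test case, and it is the subject of a problem of Zeman \cite[Problem 2]{irvine}. To our knowledge, Bounding on this set was not known to be consistent relative to any hypothesis.

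We prove in Theorem \ref{main} that it is consistent, together with CH, relative to one supercompact cardinal. We do not obtain saturation, and the problem of Gitik and Shelah remains open.

At $\omega_1$, one repeatedly collapses a measurable cardinal $\sigma$ and shoots a club through the set where $\psi_\sigma$ exceeds a given function. This is semiproper because a countable model can be end-extended to one whose intersection with $\sigma$ has any prescribed length. At $\omega_2$, the models have size $\aleph_1$ and need to be countably closed. The union of an $\omega$-chain of end-extensions is not countably closed, and closing it off may disturb the part of the model that has already been dealt with. In fact, the independence between stages that we use contradicts the Axiom of Choice (Proposition \ref{noac}). We therefore pass to a choiceless model in which it holds, iterate there, and recover choice in an inner model of the extension.

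The choiceless model is generated by sequences that are generic for products of Prikry-type forcings in the style of Magidor \cite{magidor}. Its analysis rests on Gitik's idea \cite{hidden,gaps} that generators of extenders can be interchanged when their types agree to a depth tending to infinity. Mitchell \cite{mitchell} used that idea to find indiscernibles for the Chang model. Our iteration has revised supports in the spirit of Shelah \cite{pif}, and its master conditions adapt the guessing technique of Ros{\l}anowski and Shelah \cite{rs}.

In \S\ref{sec:marg}, we extract what we need from the supercompact cardinal. In \S\ref{sec:prikry}, we prove two facts about Prikry products, and in \S\ref{sec:model}, we construct the choiceless model. The main work is in \S\ref{sec:ee}, where we build the systems of end-extensions, and in \S\ref{sec:it}, where we use them to show that the iteration preserves $\omega_2$. We assemble the proof in \S\ref{sec:main}.

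The reader should know the basics of extenders, iterated forcing and relative constructibility. We write $\ot(x)$ for the order-type of a set of ordinals $x$, and $\vec x$ for its increasing enumeration. ``Countable'' includes finite, and ``almost all'' means all but finitely many.

\section{Ultrafilters with few marginals}
\label{sec:marg}

Suppose $W$ is an ultrafilter on the increasing functions from $\delta$ to $\rho$. For countable $x \subseteq \delta$, the \emph{marginal} of $W$ at $x$ is the image of $W$ under the map $e \mapsto e \circ \vec x$.

\begin{lemma}
\label{marg}
Suppose $\lambda$ is supercompact. After some forcing of size ${<}\lambda$, CH holds, and for unboundedly many inaccessible $\rho<\lambda$, there is a $\rho$-complete ultrafilter on the increasing functions from $\omega_2$ to $\rho$ that has at most $\aleph_1$ marginals.
\end{lemma}

\begin{proof}
Let $\mu = 2^{2^\lambda}$, and let $j : V \to M$ witness that $\lambda$ is $\mu^+$-supercompact. For $x \subseteq \mu^+$ of order-type ${<}\lambda$, let $U_x = \{ Y \subseteq \lambda^{\ot(x)} : \vec x \in j(Y) \}$. Let $c$ be the map $x \mapsto U_x$ restricted to countable sets. It takes at most $\mu$ values. Every countable subset of $j[\mu^+]$ is in the range of $j$, so in $M$, the map $j(c)$ takes at most $\mu$ values on the countable subsets of $j[\mu^+]$. Since $\mu^\omega = \mu<j(\lambda)$, elementarity gives an infinite $\nu<\lambda$ with $\nu^\omega = \nu$, and a set $J \subseteq \mu^+$ of order-type $\nu^+$, such that $c$ takes at most $\nu$ values on the countable subsets of $J$.

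These values are the marginals of $U_J$, which is $\lambda$-complete. Since $U_J \in M$, unboundedly many inaccessible $\rho<\lambda$ carry a $\rho$-complete ultrafilter on the increasing functions from $\nu^+$ to $\rho$ with at most $\nu$ marginals. Now force with $\col(\omega_1,\nu)$. This poset has size $\nu$, adds no countable sequences, and forces CH and $\nu^+ = \omega_2$. For $\rho>\nu$, each of our ultrafilters generates a $\rho$-complete ultrafilter, whose marginals are generated by the old ones.
\end{proof}

From now on, $V$ is such an extension, $\kappa = \omega_2^V$, and $V_\xi$ always means the rank initial segment of this model. Since $\lambda$ is still supercompact, unboundedly many $\sigma<\lambda$ are ${<}\lambda$-strong. Thus we can recursively choose an unbounded set $\calL \subseteq \lambda$, whose members we call \emph{levels}, and for each $\sigma \in \calL$:
\begin{itemize}
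\item inaccessible cardinals $\rho_\sigma,\theta_\sigma$ with $\nu_\sigma<\sigma<\rho_\sigma<\theta_\sigma<\lambda$, where
$$\nu_\sigma = \sup(\{\kappa\} \cup \{ \theta_\tau : \tau \in \calL \cap \sigma \});$$
\item an ultrafilter $W_\sigma$ for $\rho_\sigma$ as in Lemma \ref{marg};
\item an elementary embedding $j_\sigma$ with critical point $\sigma$ and $V_{\theta_\sigma} \subseteq j_\sigma(V_\sigma)$.
\end{itemize}
We write $\sigma_0$ for the least level and $\sigma^\sharp$ for the next level after $\sigma$.

A \emph{label} at $\sigma$ is a member of $V_{\theta_\sigma}$. An $n$-tuple $a$ of labels determines a $\sigma$-complete, possibly principal, ultrafilter $U_\sigma(a) = \{ Y \subseteq V_\sigma^n : a \in j_\sigma(Y) \}$. Put
$$\tp_0(a) = U_\sigma(a), \qquad \tp_{k+1}(a) = \{ \tp_k(a,a') : a' \in V_{\theta_\sigma} \},$$
and write $a \equiv_k b$ when $\tp_k(a) = \tp_k(b)$. All these types lie in $V_{\sigma+\omega}$. By induction on $k$, the relation $\equiv_k$ is preserved by permuting and deleting coordinates, and hence $\equiv_{k+1}$ implies $\equiv_k$. Since $j_\sigma$ fixes $V_\sigma$ pointwise, we also have:
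\begin{equation}
\label{eval0}
\parbox{0.82\textwidth}{If $(c,F) \equiv_0 (c',F')$, $F$ is a function with $\dom F \in V_\sigma$, and $F(w) = c$, then $F'$ is a function with the same domain, and $F'(w) = c'$.}
\end{equation}

\section{Products of one-point Prikry forcings}
\label{sec:prikry}

Suppose $a = \la a_\sigma : \sigma \in \calL \ra \in V$, where each $a_\sigma$ is an $n$-tuple of labels at $\sigma$. In this section, we write $U_\sigma$ for $U_\sigma(a_\sigma)$. Let $\bbP_a$ consist of the sequences $p = \la p_\sigma : \sigma \in \calL \ra$ of nonempty sets $p_\sigma \subseteq V_\sigma^n$ such that $p_\sigma \in U_\sigma$ for almost all $\sigma$, ordered by pointwise inclusion. We call $p$ \emph{tidy} if every $p_\sigma \notin U_\sigma$ is a singleton. The tidy conditions are dense. Note that for $\sigma \in \calL$, the factor $\bbP_a \rest \sigma$ is in $V_{\nu_\sigma+\omega}$, and so it has size ${<}\sigma$.

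Suppose $y \in \prod_\sigma V_\sigma^n$ lies in an outer model. We write $y \in p$ if $y(\sigma) \in p_\sigma$ for all $\sigma$, and we let $G_y = \{ p : y \in p \}$. We say $y$ is \emph{typical} for $a$ if for every $Z \in V \cap \prod_\sigma U_\sigma$, the set $E(y,Z) = \{ \sigma : y(\sigma) \notin Z_\sigma \}$ is finite. For normal measures, the first assertion below is a case of a theorem of Fuchs \cite{fuchs}.

\begin{lemma}
\label{mathias}
If $y$ is typical for $a$, then $G_y$ is $\bbP_a$-generic over $V$. Suppose moreover that $\chi$ is large, and $H \prec V_\chi$, not necessarily in $V$, satisfies:
\begin{enumerate}
\item $\la U_\sigma : \sigma \in \calL \ra \in H$, and $y(\sigma) \in H$ for all $\sigma \in H \cap \calL$.
\item $E(y,Z) \subseteq H$ for all $Z \in H \cap \prod_\sigma U_\sigma$.
\end{enumerate}
Then $G_y \cap H$ meets every dense set in $H$.
\end{lemma}

\begin{proof}
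The first assertion is the case $H = V_\chi$ of the second. We show by induction on $\beta \in H \cap (\calL \cup \{\lambda\})$ that every dense $D \subseteq \bbP_a \rest \beta$ in $H$ has a member $p \in H$ with $y \rest \beta \in p$. By elementarity, we may assume $D$ is open. The case $\beta = \sigma_0$ is trivial. If $\beta = \sigma^\sharp$, apply the induction hypothesis to $\{ q : q \conc \{ y(\sigma) \} \in D \}$.

Otherwise, call $(\gamma,p)$ a \emph{state} if $\gamma \in \calL \cap \beta$ and $p \in \bbP_a \rest \gamma$. The \emph{good} states form the least class containing every $(\gamma,p)$ for which there is $Z \in \prod_\sigma U_\sigma$ satisfying one of the following:
\begin{itemize}
\item[(i)] $p \conc (Z \rest [\gamma,\beta)) \in D$.
\item[(ii)] For some level $\sigma \in [\gamma,\beta)$, the state $(\sigma^\sharp, p \conc (Z \rest [\gamma,\sigma)) \conc \{w\})$ is good for every $w \in Z_\sigma$.
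\end{itemize}
This inductive definition assigns a rank to each good state.

For each $\gamma$, the set of $p$ such that $(\gamma,p)$ is good is dense. To see this, use $\sigma$-completeness to pick $Z^*_\sigma \in U_\sigma$ such that for each $q \in \bbP_a \rest \sigma$, the goodness of $(\sigma^\sharp,q \conc \{w\})$ does not depend on $w \in Z^*_\sigma$. Given $p \in \bbP_a \rest \gamma$, take a tidy $r \in D$ below $p \conc (Z^* \rest [\gamma,\beta))$. Let $\tau_1<\dots<\tau_m$ be the levels $\tau \geq \gamma$ with $r_\tau \notin U_\tau$. If $m = 0$, then $(\gamma,r \rest \gamma)$ is good by (i). If not, then $(\tau_m^\sharp,r \rest \tau_m^\sharp)$ is good by (i), and $m$ applications of (ii) show that $(\gamma,r \rest \gamma)$ is good.

Working in $H$, fix for each good state $s$ a sequence $Z^s$ witnessing its goodness at the least possible rank. Let $Z_\tau$ be the intersection of the sets $Z^s_\tau$ over all good $s = (\gamma,p)$ with $\gamma \leq \tau$. There are fewer than $\tau$ such states, so $Z \in H \cap \prod_\tau U_\tau$. Pick $\gamma \in H \cap \calL \cap \beta$ above $E(y,Z) \cap \beta$. By induction, there is a good state $s = (\gamma,p) \in H$ with $y \rest \gamma \in p$. If (ii) applies to $s$ and $Z^s$, then taking $w = y(\sigma)$ gives a good state of lower rank that is in $H$ and is again satisfied by $y$. After finitely many steps, (i) applies, and we are done.
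\end{proof}

For typical $y$, we write $\dot x^y$ for the evaluation of a name $\dot x$ by $G_y$.

\begin{lemma}
\label{prikry}
Suppose $\zeta<\sigma \in \calL$ and $\dot x$ is a $\bbP_a$-name for a subset of $\zeta$. Then densely many conditions force $\dot x = \dot x'$ for some nice $(\bbP_a \rest \sigma)$-name $\dot x'$.
\end{lemma}

\begin{proof}
Define good states as above, for $\beta = \lambda$ and the set $D$ of conditions deciding a given statement. By induction on rank, every good state satisfies (i). Indeed, in case (ii) we can intersect the sequences obtained for the various $w$, and then keep a measure-one set of $w$ giving the same decision. Apply this to the statements ``$\xi \in \dot x$'' for $\xi<\zeta$. Intersecting fewer than $\sigma$ sequences, we get $Z \in \prod_{\tau \geq \sigma} U_\tau$ such that for each $\xi$, $p \conc Z$ decides ``$\xi \in \dot x$'' for densely many $p \in \bbP_a \rest \sigma$. This gives one condition as required. The same argument works below any tidy condition, once we replace finitely many $U_\tau$ by principal ultrafilters.
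\end{proof}

\section{A choiceless model}
\label{sec:model}

A \emph{small family} is a sequence $\la B_\sigma : \sigma \in \calL \ra \in V$ with $B_\sigma \subseteq V_{\theta_\sigma}$ and $|B_\sigma|<\sigma$. A map $h : B_\sigma \to V_\sigma$ is \emph{correct} if for all $b \in B_\sigma^n$ and all $Y \subseteq V_\sigma^n$ in $B_\sigma$,
$$h(b) \in Y \iff Y \in U_\sigma(b).$$
Here $h$ acts on tuples coordinatewise. Correct maps exist: an enumeration $F$ of $B_\sigma$ is itself a label, and by $\sigma$-completeness, the map $F(\iota) \mapsto f(\iota)$ is correct for $U_\sigma(F)$-most $f$.

In an extension by $\col(\omega,2^\lambda)$, there are only countably many levels and small families. So we can choose maps $t_\sigma : V_{\theta_\sigma} \to V_\sigma$ such that for every small family $B$, $t_\sigma \rest B_\sigma$ is correct for almost all $\sigma$.

A \emph{label function} is a sequence $b$, not necessarily in $V$, such that for some $n$ and some small family $B$, $b_\sigma \in B_\sigma^n$ for all $\sigma \in \calL$. We put $t(b) = \la t_\sigma(b_\sigma) : \sigma \in \calL \ra$. If $a \in V$ and $b_\sigma \equiv_0 a_\sigma$ for almost all $\sigma$, then $t(b)$ is typical for $a$. Correctness on a suitably enlarged family also gives the following, for every small family $B$ and almost all $\sigma$:
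\begin{equation}
\label{eval1}
\parbox{0.82\textwidth}{If $F \in B_\sigma$ is a function and $w \in \dom F \in V_\sigma$, then $t_\sigma(F)(w) = t_\sigma(F(w))$.}
\end{equation}

Let $R$ be the union of the sets $\p(V_\lambda) \cap V[t(a)]$ over all label functions $a \in V$. This is a directed union, and by (\ref{eval1}) it is enough to use $a$ with $n = 1$. If $b \in R$ is a label function, then $t(b) \in R$, by (\ref{eval1}) applied to enumerations of the sets $B_\sigma$. Our model is
$$S = V(R) = \bigcup_\xi L(V_\xi,R),$$
which satisfies ZF. Changing finitely many $t_\sigma$ does not change $S$.

If $v \in V$ codes ordinals $\gamma,\xi$, a formula $\varphi$, and finitely many parameters from $V_\xi \cup \gamma$, and if $r \in R$, let $\Phi(v,r)$ be the set defined by $\varphi$ in $L_\gamma(V_\xi,R)$ from these parameters and $r$, $V_\xi$, $R$. In all other cases, let $\Phi(v,r) = \emptyset$. Then $\Phi$ maps $V \times R$ onto $S$.

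We will describe $S$ by \emph{infinitary formulas} belonging to $V$. These have finitely many free variables, ranging over $R$. They are built from the atomic formulas ``$w \in r$'', for $w \in V_\lambda$, by negation, set-sized conjunction, and $\exists r$. The usual ramified analysis of relative constructibility shows that for every $\Delta_0$ formula $\varphi$ and all $v_1,\dots,v_m$, there is an infinitary formula $\psi$, definable in $V$ from these data, such that for all $r_1,\dots,r_m \in R$,
$$R \models \psi(r_1,\dots,r_m) \iff \varphi(\Phi(v_1,r_1),\dots,\Phi(v_m,r_m)).$$
(A quantifier over a level of the hierarchy is replaced by a conjunction over the terms for its members, followed by quantifiers over their parameters from $R$.)

\begin{definition*}
A \emph{reading} is a triple $(a,b,k)$ such that:
\begin{enumerate}
\item $a \in V$ and $b \in R$ are label functions of the same arity.
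\item $k : \calL \to \omega+1$ takes each finite value only finitely often.
\item For almost all $\sigma$, either $k(\sigma) = \omega$ and $b_\sigma = a_\sigma$, or $k(\sigma)<\omega$ and $b_\sigma \equiv_{k(\sigma)} a_\sigma$.
\item $b,k \in V[t(b)]$.
\end{enumerate}
An \emph{outcome} of the reading is any $y \in \prod_\sigma V_\sigma^n$ that agrees with $t(b)$ at almost all levels.
\end{definition*}

Outcomes are typical for $a$, and $(a,a,k)$ is a reading when $k$ is constantly $\omega$. The next lemma says that $S$ cannot tell whether an outcome came from $a$ or from $b$.

\begin{lemma}
\label{truth}
In $V$, we can definably assign a Boolean value $\| \psi(\dot r_1,\dots,\dot r_m) \|_a$ in the completion of $\bbP_a$ to each infinitary formula $\psi$, each label function $a$, and all $\bbP_a$-names $\dot r_i$ for subsets of $V_\lambda$, so that for every outcome $y$ of a reading $(a,b,k)$,
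$$R \models \psi(\dot r_1^y,\dots,\dot r_m^y) \iff (\exists p \in G_y)\; p \leq \| \psi(\dot r_1,\dots,\dot r_m) \|_a.$$
\end{lemma}

\begin{proof}
We proceed by induction on $\psi$, for all readings at once. Atomic formulas, negations and conjunctions are handled in the usual way, using Lemma \ref{mathias}. Consider $\exists r\, \psi$, and suppress the names $\dot r_i$. For a unary label function $a' \in V$, let $\pi : \bbP_{(a,a')} \to \bbP_a$ be the coordinatewise projection. We use $\pi$ to regard $\bbP_a$-names as $\bbP_{(a,a')}$-names. Let $\| \exists r\, \psi(r) \|_a$ be the supremum of all $\pi(p)$ such that $p \leq \| \psi(\dot r) \|_{(a,a')}$ for some $a'$ and some name $\dot r$ for a subset of $V_\lambda$.

Suppose $y \in \pi(p)$ for such $p$, $a'$ and $\dot r$. If $k(\sigma) = \omega$, let $b'_\sigma = a'_\sigma$. If $k(\sigma) = l+1$, let $b'_\sigma$ be least, in a fixed well-order from $V$, such that $(b_\sigma,b'_\sigma) \equiv_l (a_\sigma,a'_\sigma)$. At the finitely many remaining levels, let $b'_\sigma = \emptyset$. Since $b'_\sigma$ is computed from $b_\sigma$ and $k(\sigma)$ by a function in $V$, $b'$ is a label function in $V[t(b)]$. Lowering the finite values of $k$ by one, we obtain a reading $((a,a'),(b,b'),k')$. At almost all levels, $t(b,b')(\sigma)$ is in $p_\sigma$ and projects to $y(\sigma)$. Since $y \in \pi(p)$, we can repair the other levels to get an outcome $y' \in p$ projecting to $y$. Then $\dot r^{y'} \in R$, and $R \models \psi(\dot r^{y'})$ by induction.

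Conversely, suppose $R \models \psi(r)$, where $r \in V[t(c)]$ and $c \in V$ is unary. Let $B$ be a small family witnessing that $b$ is a label function. In $V$, let $a'_\sigma$ enumerate a set of fewer than $\sigma$ labels that contains $c_\sigma$ and has the following property: whenever $u \in B_\sigma^n$ and $u \equiv_{l+1} a_\sigma$, there is $\iota$ with $(u,c_\sigma) \equiv_l (a_\sigma,a'_\sigma(\iota))$. If $k(\sigma) = \omega$, let $b'_\sigma = a'_\sigma$, and let $\iota_\sigma$ be the index of $c_\sigma$. If $k(\sigma) = l+2$, choose the least $\iota_\sigma$, and then the least $b'_\sigma$, such that
$$(b_\sigma,c_\sigma) \equiv_{l+1} (a_\sigma,a'_\sigma(\iota_\sigma)) \quad\text{and}\quad (b_\sigma,c_\sigma,b'_\sigma) \equiv_l (a_\sigma,a'_\sigma(\iota_\sigma),a'_\sigma).$$
This covers almost all levels. Lowering the finite values of $k$ by two, we again obtain a reading $((a,a'),(b,b'),k')$. By (\ref{eval0}) and (\ref{eval1}), $t_\sigma(c_\sigma) = t_\sigma(b'_\sigma)(\iota_\sigma)$ for almost all $\sigma$. The sequence of the $\iota_\sigma$ is in $V[t(b)]$, so $t(c) \in V[t(b,b')]$. Let $y'$ be an outcome of the new reading that projects to $y$. Then $r = \dot r^{y'}$ for some name $\dot r$. By induction, $y' \in p$ for some $p \leq \| \psi(\dot r) \|_{(a,a')}$, and so $y \in \pi(p)$.
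\end{proof}

\begin{corollary}
\label{names}
From $v$, $a$ and $\dot r$, we can define in $V$ a $\bbP_a$-name $\dot x$ such that for every outcome $y$ of a reading $(a,b,k)$, if $\Phi(v,\dot r^y) \subseteq V$, then $\Phi(v,\dot r^y) = \dot x^y$. Consequently:
\begin{enumerate}
\item Every subset of $V$ in $S$ lies in $V[t(a)]$ for some $a \in V$.
\item $S$ and $V$ have the same subsets of $\kappa^+$, and each $\theta_\sigma$ is regular in $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{truth} to the formulas expressing $w \in \Phi(v,r)$. The last item follows by Lemma \ref{prikry}, since $|\bbP_a \rest \sigma^\sharp|<\theta_\sigma<\sigma^\sharp$.
\end{proof}

\begin{lemma}
\label{inacc}
In $S$, if $\zeta<\lambda$, then every $h : \p(\zeta) \to \lambda$ is bounded.
\end{lemma}

\begin{proof}
Let $h = \Phi(v,\dot r^{t(a)})$ with $a \in V$ unary, and fix a level $\sigma>\zeta$. Given $q \in \bbP_a$, we can take $H \prec V_\chi$ in $V$ containing $q$ and all the objects mentioned so far, with $H \cap \lambda = \delta<\lambda$, $V_\delta \subseteq H$ and $|H| = \delta$. All levels $\tau \geq \delta$ are greater than $\delta$. So we can shrink each such $q_\tau$ to lie inside $Z_\tau$ for all $Z \in H \cap \prod_\tau U_\tau(a_\tau)$. By genericity, there is such an $H$ for which $E(t(a),Z) \subseteq \delta$ for all these $Z$.

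Let $x \subseteq \zeta$ be in $S$. By Corollary \ref{names} and Lemma \ref{prikry}, $x$ is the evaluation at $t(c) \rest \sigma$ of a name in $V_\sigma$, for some unary $c \in V$. We may assume $c_\tau = a_\tau$ for $\tau \geq \sigma$, so that $c \in H$. By Corollary \ref{names}, $h(x)$ is the evaluation at $t(a,c)$ of a name in $H$. Lemma \ref{mathias} applies to $H$ and $t(a,c)$, and so $h(x) \in H \cap \lambda = \delta$.
\end{proof}

\section{Independent end-extensions}
\label{sec:ee}

For $d \subseteq \calL \times \kappa$, let $d_\sigma = \{ i : (\sigma,i) \in d \}$ and $d \rest F = d \cap (F \times \kappa)$. The \emph{levels of $d$} are those $\sigma$ with $d_\sigma \neq \emptyset$. We think of $(\sigma,i)$ as a request to add the $i^{th}$ of $\kappa$ many new ordinals below $\sigma$ to a model.

\begin{theorem}
\label{free}
The following holds in $S$. Suppose $M$ is a rank initial segment of $S$ whose height is above $\lambda$ and has uncountable cofinality, and let $z \in M$. Then there is $\calL^* \subseteq \calL$ of size at most $\kappa$ such that, letting $\calD$ be the set of countable subsets of $\calL^* \times \kappa$, there is a function $x : \calD \times \omega_1 \to M$ for which the sets $X(d) = \{ x(d,k) : k<\omega_1 \}$ satisfy:
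\begin{enumerate}
\item\label{f-elem} $z \in X(d) \prec M$, $X(d)$ is closed under $\omega$-sequences, and $X(d) \cap \calL \subseteq \calL^*$.
\item\label{f-mono} If $d \subseteq d'$, then $X(d) \subseteq X(d')$.
\item\label{f-end} $X(d) \cap \p(\nu_\sigma) \subseteq X(d \rest \sigma)$ for all $\sigma \in \calL$.
\item\label{f-fin} Every ordinal in $X(d)$ is in $X(d \rest F)$ for some finite $F$.
\item\label{f-long} For each $\sigma \in \calL$, there is an increasing $s_\sigma : \kappa \to \sigma$ such that $s_\sigma(i) \in X(d)$ whenever $(\sigma,i) \in d$ and $\sigma \in X(d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\la M,z \ra = \Phi(v^*,\dot r^{t(a^*)})$ with $a^* \in V$ unary, and fix $\zeta$ such that $M \subseteq \Phi[V_\zeta \times R]$. Take $\chi$ of cofinality greater than $2^\lambda$ such that $V_\chi$ contains these parameters and is sufficiently elementary in $V$. Skolem hulls are taken in $V_\chi$, with a well-order and constants for the sequences of the $\theta_\sigma$, $U_\sigma$ and $W_\sigma$.

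Suppose $H_0 \in V$ is a countably closed hull of size $\aleph_1$. In $V$, define
$$K_\sigma = \sk(H_0 \cup V_{\nu_\sigma} \cup \{\sigma\}), \qquad e_\sigma \in \bigcap (W_\sigma \cap K_\sigma), \qquad B_\sigma = \sk(K_\sigma \cup \{e_\sigma\}) \cap V_{\theta_\sigma}.$$
Then $B$ is a small family. Given a tidy $q \in \bbP_{a^*}$, we may choose $H_0$ containing $q,v^*,\dot r,a^*,\zeta$, and shrink each $q_\sigma \in U_\sigma(a^*_\sigma)$ so that all its members have the form $h(a^*_\sigma)$ for a correct $h : B_\sigma \to V_\sigma$ in $V$. By genericity, we can fix $q$ and $H_0$ such that $t(a^*)$ satisfies the resulting condition.

By (\ref{eval1}), $t_\sigma \rest B_\sigma$ is a correct map in $V$ for almost all $\sigma$. Change $t$ at finitely many levels to make this true for \emph{all} $\sigma$. We can do so without changing $t_\sigma(a^*_\sigma)$, except where $q_\sigma$ is a singleton. Thus the old $t(a^*)$ is computable from $q$ and the new one. Now $\la t_\sigma \rest B_\sigma : \sigma \in \calL \ra \in S$, and (\ref{eval1}) holds at every level for functions $F \in B_\sigma$ with $\dom F \subseteq V_{\nu_\sigma}$. We will use this without further mention. We will also use that every countable sequence in $S$ of members of $H_0$ is in $H_0$, by Corollary \ref{names}.

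Let $\calF$ be the set of functions $f \in H_0$ on $\calL \times V_\lambda$ such that $f(\sigma,\varepsilon)$ is always a label at $\sigma$. For countable $d \subseteq \calL \times \kappa$ in $S$, put
$$\varepsilon^d_\sigma = e_\sigma \circ \vec d_\sigma, \qquad f^d_\sigma = f(\sigma,\varepsilon^d_\sigma) \in B_\sigma.$$
Countably many $f_n \in \calF$ can be merged into $f(\sigma,\varepsilon) = \la f_n(\sigma,\varepsilon) : n<\omega \ra$, and then $t(f_n^d)(\sigma) = t(f^d)(\sigma)(n)$. Take the least enumeration of the marginals of $W_\sigma$ in length $\omega_1$ that starts with the marginal at $\emptyset$. Let $m^d(\sigma)$ be the first index of the marginal at $d_\sigma$.

\begin{claim}
\label{fewtypes}
For each $f \in \calF$, there is $\bar f \in H_0$ such that $\bar f(\sigma,0) = f(\sigma,\emptyset)$, and $f^d_\sigma \equiv_k \bar f(\sigma,m^d(\sigma))$ for all $d$, $\sigma$ and $k$.
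\end{claim}

\begin{proof}[Proof of claim]
The $m^{th}$ marginal of $W_\sigma$ is $\rho_\sigma$-complete, so it contains a set on which $\la \tp_k(f(\sigma,\varepsilon)) : k<\omega \ra$ is constant. Let $Y$ be the least such set, and let $\bar f(\sigma,m) = f(\sigma,\varepsilon)$ for the least $\varepsilon \in Y$. If $m = m^d(\sigma)$, then $\{ e : e \circ \vec d_\sigma \in Y \} \in W_\sigma \cap K_\sigma$, and so $\varepsilon^d_\sigma \in Y$.
\end{proof}

By recursion on $\beta \leq \lambda$, let
$$H_\beta(d) = \sk\big(H_0 \cup \{ t_\tau(f^d_\tau) : f \in \calF,\ \tau \in \calL \cap \beta,\ \tau \in H_\tau(d) \}\big),$$
and let $H(d) = H_\lambda(d)$. Note that $H_\sigma(d) = H_\sigma(d \rest \sigma) \subseteq K_\sigma$.

\begin{claim}
\label{endext}
$H(d) \cap V_{\nu_\sigma+\omega} \subseteq H_\sigma(d)$ for all $\sigma \in \calL$.
\end{claim}

\begin{proof}[Proof of claim]
It suffices to show that $H_{\tau+1}(d) \cap V_{\nu_\tau+\omega} \subseteq H_\tau(d)$ when $\tau \in H_\tau(d)$. A member of the left side has the form $g(t_\tau(f^d_\tau))$, where $g : V_\tau \to V_{\nu_\tau+\omega}$ is in $H_\tau(d)$. Since $\omega_1 \subseteq H_0$, Claim \ref{fewtypes} gives $U_\tau(f^d_\tau) \in H_\tau(d)$. So $g$ is constant on some $Y \in U_\tau(f^d_\tau) \cap H_\tau(d)$, and its value there is in $H_\tau(d)$. Since $Y \in B_\tau$, we have $t_\tau(f^d_\tau) \in Y$.
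\end{proof}

As $\sigma$ is definable from $\nu_\sigma$, it follows that a level $\sigma$ is in $H(d)$ if and only if it is in $H_\sigma(d)$. Thus $H(d)$ is unchanged when we delete from $d$ the levels outside $H(d)$. We call the result the \emph{reduction} of $d$. Reduction commutes with restriction to $\sigma$.

If $d \subseteq d'$, then $\varepsilon^d_\sigma$ is a subsequence of $\varepsilon^{d'}_\sigma$, and its set of positions is in $H_0$. So by induction, $H_\beta(d) \subseteq H_\beta(d')$. Another induction then shows that each member of $H(d)$ is in $H(d \rest F)$ for some finite $F$. All the $H(d)$ are contained in the closure of $H_0$ under the Skolem functions and the $\kappa$ many functions $\sigma \mapsto t_\sigma(f(\sigma,e_\sigma \circ \vec u))$, for $f \in \calF$ and countable $u \subseteq \kappa$. Let $\calL^*$ be the set of levels in this closure.

For reduced $d \in \calD$, define
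$$X^+(d) = \{ \Phi(v,t(f^d)) : v \in H_0,\ f \in \calF \}, \qquad X(d) = X^+(d) \cap M.$$
For other $d$, use the reduction. An enumeration of $H_0 \times \calF$ yields the function $x$. For the rest of the proof, $d$ is reduced.

By merging members of $\calF$, we see that $X^+(d)$ is closed under $\omega$-sequences from $S$. It also contains everything definable from its members in some $L_\gamma(V_\xi,R)$ with $\gamma,\xi \in H_0$, which covers all the operations used below. In particular, $M,z \in X^+(\emptyset)$. Each member of $H_\beta(d)$ is computed by a \emph{program} in $H_0$. By this we mean a finite composition of functions in $H_0$ and evaluations of sequences $t(f^d)$, the latter taking place only at levels below $\beta$. Hence $H(d) \subseteq X^+(d)$.

Call a label function $b$ \emph{$d$-simple} if $b_\sigma = g(\sigma,\varepsilon^d_\sigma,w_\sigma)$ for all $\sigma$, where $g \in H_0$, $w \in X^+(d)$, and $w_\sigma \in V_{\nu_\sigma}$. In the unary case, letting $f(\sigma,\varepsilon)$ be the function $g(\sigma,\varepsilon,\cdot) \rest V_{\nu_\sigma}$, we have
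\begin{equation}
\label{simple}
b_\sigma \in B_\sigma \quad\text{and}\quad t(b)(\sigma) = t(f^d)(\sigma)(w_\sigma).
\end{equation}
So $t(b) \in X^+(d)$. If $d' \subseteq d$, then every $f^{d'}$ is $d$-simple, with $w_\sigma$ the set of positions of $d'_\sigma$ in $d_\sigma$. Here $w \in X^+(d)$ because it is determined by a countable subset of $H(d)$. This proves (\ref{f-mono}).

\begin{claim}
\label{pieces}
Every label function $a \in H(d)$ agrees with a $d$-simple one outside a finite subset of $H(d)$.
\end{claim}

\begin{proof}[Proof of claim]
We prove this also for functions defined on initial segments of $\calL$, by induction on the least $\beta$ with $a \in H_\beta(d)$. If $a \in H_0$, it is trivial. Otherwise, $\beta = \tau+1$ for a level $\tau \in H(d)$, and $a = g(u)$ for some $g \in H_0$ and $u \in V_\tau \cap H(d)$. For $\sigma>\tau$ we have $u \in V_{\nu_\sigma}$, so $a$ has the required form above $\tau$. By Claim \ref{endext}, $a \rest \tau \in H_\tau(d)$, so the induction hypothesis applies below $\tau$.
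\end{proof}

\begin{claim}
\label{reading}
For each $f \in \calF$, there is a reading $(a,b,k)$ such that $a \in H_0$, $b$ is $d$-simple, $k \in X^+(d)$, and $y = t(b)$ satisfies:
\begin{itemize}
\item[(a)] $t(f^d) = \dot r^y$ for some name $\dot r \in H_0$.
\item[(b)] $G_y \cap H(d)$ meets every dense subset of $\bbP_a$ in $H(d)$.
\item[(c)] $y \rest \sigma \in X^+(d \rest \sigma)$ for all levels $\sigma \in H(d)$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of claim]
List the levels of $d$ without repetition as $\tau_0,\tau_1,\dots$. Since $\tau_n \in H_{\tau_n}(d)$, some program computes $\tau_n$ using only levels below $\tau_n$. By merging, we may assume that all these programs consult only $t(f^d)$.

Write $m = m^d$, and let $a_\sigma = \la \bar f(\sigma,\iota) : \iota<\omega_1 \ra$. If $\sigma$ is not a level of $d$, let $k(\sigma) = \omega$ and $b_\sigma = a_\sigma$. If $\sigma = \tau_n$, let $k(\sigma) = n$, and use Claim \ref{fewtypes} to find the least $b_\sigma$ such that
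$$(f^d_\sigma,b_\sigma) \equiv_n (a_\sigma(m(\sigma)),a_\sigma).$$
Then $b$ is $d$-simple, with $w_\sigma = (k(\sigma),m(\sigma))$. By (\ref{eval0}), $b_\sigma(m(\sigma)) = f^d_\sigma$ at every level, and so $t(f^d)(\sigma) = y(\sigma)(m(\sigma))$.

We can now recover $t(f^d)$ from $y$ by recursion on levels. Given $t(f^d) \rest \sigma$, run the programs on it. If the $n^{th}$ one returns $\sigma$, then $m(\sigma) = m(\tau_n)$, and if none does, then $m(\sigma) = 0$. This recursion uses only the sequence of programs and the sequence of countable ordinals $m(\tau_n)$, and both are in $H_0$. This proves (a). It also shows that the sequence of the $\tau_n$ is in $V[y]$. The sequence of the sets $d_{\tau_n}$ is in $V$, so $d,b,k \in V[y]$. Since $b \in S$, we have $b \in R$. Thus $(a,b,k)$ is a reading.

For (b), we check the hypotheses of Lemma \ref{mathias}. If $\sigma \in H(d)$, then $y(\sigma) \in H(d)$ by (\ref{simple}), since $w_\sigma \in H_0$. If $Z \in H(d) \cap \prod_\sigma U_\sigma(a_\sigma)$, then by Claim \ref{pieces}, $Z_\sigma \in B_\sigma$ for all $\sigma$ outside a finite subset of $H(d)$. At those levels, $y(\sigma) \in Z_\sigma$ by correctness, because $b_\sigma \equiv_0 a_\sigma$.

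For (c), $\sigma$ and the levels of $d \rest \sigma$ are in $H(d \rest \sigma)$, so $w \rest \sigma \in X^+(d \rest \sigma)$. Now use (\ref{simple}) and the fact that $\varepsilon^d$ and $\varepsilon^{d \rest \sigma}$ agree below $\sigma$.
\end{proof}

Suppose $u = \Phi(v,t(f^d)) \in X^+(d)$ is a subset of $V$, and let $a$ and $y$ be given by Claim \ref{reading}. By Corollary \ref{names}, $u = \dot u^y$ for a name $\dot u \in H_0$. If $u \in V$, then $u \in H(d)$ by (b). Therefore
$$X^+(d) \cap V = H(d).$$
This gives (\ref{f-fin}) and the last clause of (\ref{f-elem}). It also gives (\ref{f-long}), with $s_\sigma(i) = t_\sigma(e_\sigma(i))$. This function is increasing by correctness, and if $i \in d_\sigma$, then $e_\sigma(i) = f^d_\sigma$ for some $f \in \calF$.

For (\ref{f-end}), suppose $u \subseteq \nu_\sigma$. If $H(d)$ has no level $\geq \sigma$, then $d = d \rest \sigma$. Otherwise, we may replace $\sigma$ by the least such level, as this does not change $d \rest \sigma$. By Lemma \ref{prikry} and (b), $u$ is the evaluation at $y \rest \sigma$ of a nice $(\bbP_a \rest \sigma)$-name in $H(d)$. This name is in $V_{\nu_\sigma+\omega}$, and hence in $H(d \rest \sigma)$ by Claim \ref{endext}. So $u \in X^+(d \rest \sigma)$ by (c).

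It remains to show that $X(d) \prec M$. Suppose $u \in X(d)$ and $M \models \exists u' \varphi(u,u')$. Write $\la M,u \ra = \Phi(v,t(f^d))$, and take $(a,b,k)$, $y$ and $\dot r$ as in Claim \ref{reading}. For $v' \in V_\zeta$, let $\psi_{v'}(r,r')$ be the infinitary formula saying that if $\Phi(v,r) = \la M,u \ra$, then $\Phi(v',r')$ is a witness in $M$. The map $v' \mapsto \psi_{v'}$ is in $H_0$. Consider the conditions $\pi(p) \in \bbP_a$ such that
$$p \leq \| \psi_{v'}(\dot r,\dot r') \|_{(a,a')} \quad\text{for some } v',\ a' \text{ and } \dot r'.$$
By Lemma \ref{truth} and its proof, $G_y$ contains one of them. By (b) and elementarity, it contains one for which $p,v',a',\dot r' \in H(d)$.

Define $b'$ as in the first half of the proof of Lemma \ref{truth}. Each $b'_\sigma$ is computed from $\sigma$, $b_\sigma$, $k(\sigma)$ and $a'_\sigma$ by a function in $H_0$. So by Claim \ref{pieces}, $b'$ agrees almost everywhere with a $d$-simple $b''$. Let $y'(\sigma) = t(b,b'')(\sigma)$ if this is in $p_\sigma$, and otherwise let $y'(\sigma)$ be the least member of $p_\sigma$ projecting to $y(\sigma)$. Then $y' \in X^+(d)$, and $y' \in p$ is an outcome of the extended reading. By Lemma \ref{truth}, $\Phi(v',(\dot r')^{y'})$ is a witness, and it lies in $X(d)$.
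\end{proof}

\begin{corollary}
$S$ satisfies DC.
\end{corollary}

\begin{proof}
Any relation belongs to a well-orderable elementary submodel $X(\emptyset)$ of some $M$.
\end{proof}

The following variation on an argument of Galvin and Prikry \cite{gp} explains why we gave up the full Axiom of Choice. It will not be used later.

\begin{prop}
\label{noac}
The conclusion of Theorem \ref{free} contradicts AC.
\end{prop}

\begin{proof}
Let $\la \tau_n : n<\omega \ra$ list the first $\omega$ levels. Let $z$ include $\calL$ and a function choosing a representative of each class of $\prod_n \tau_n$ modulo finite differences. Pick $i<\kappa$ such that $s_{\tau_n}(i) \notin X(\emptyset)$ for all $n$, and let $y$ be the representative of $\la s_{\tau_n}(i) : n<\omega \ra$. For each $n$, we have $y \in X(\{ (\tau_m,i) : m>n \})$, and so $y(n) \in X(\emptyset)$ by (\ref{f-end}). But $y(n) = s_{\tau_n}(i)$ for large $n$.
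\end{proof}

\section{The iteration}
\label{sec:it}

We now work in $S$. Fix $A_0 \subseteq \kappa$ in $V$ coding an enumeration of $H_{\omega_1}$ in length $\omega_1$ and a sequence of injections $\pi_\gamma : \gamma \to \omega_1$ for $\gamma<\kappa$.

Each level $\sigma$ is responsible for two coordinates of the iteration. At coordinate $\sigma$, we add a function $c_\sigma : \kappa \times \omega_1 \to \omega_1$ with countable conditions. At coordinate $\sigma+1$, we add a surjection $g_\sigma : \kappa \to \sigma$ and a club $C_\sigma \subseteq \kappa$. We let $A$ be a set of tuples of ordinals recording $A_0$ and these objects, each tuple tagged with its coordinate. We write $A \rest \beta$ for the part added before coordinate $\beta$.

Let $\la F^\sigma_\xi : \xi<\nu_\sigma \ra$ be the canonical enumeration of the zero function together with all functions from $\kappa$ to $\kappa$ in $L_{\nu_\sigma}[A]$. It depends only on $A \rest \sigma$. Let $\bbC_\sigma$ consist of the pairs $(g,C)$ such that for some $\gamma<\kappa$, $g : \gamma \to \sigma$, $C$ is a closed subset of $\gamma+1$, and
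\begin{equation}
\label{req}
F^\sigma_\xi(\beta)<\ot(g[\beta]) \quad\text{whenever } \beta \in C \cap \cof(\omega_1) \text{ and } \xi \in g[\beta] \cap \nu_\sigma.
\end{equation}
The order is end-extension, so compatible conditions are comparable. The \emph{limit} of a chain is obtained by taking unions and closing the second coordinate. The limit of a countable chain is a condition, since a new limit point has cofinality $\omega$.

In order to apply Theorem \ref{free}(\ref{f-end}), we want conditions in the iteration to be coded by sets of ordinals, so we restrict the names that may appear in them. A \emph{$\sigma$-term} is a triple $(\zeta,r,\varphi)$, where $\sigma<\zeta<\theta_\sigma$, $r \subseteq \zeta$, and $\varphi$ is a formula. Its \emph{value} is the object defined by $\varphi$ in $L_\zeta[r,A \rest (\sigma+1)]$, if this exists and belongs to $\bbC_\sigma$, and the trivial condition otherwise. Since $\theta_\sigma$ is regular, any $\kappa$ many terms for levels $\leq \sigma$ can be coded into a bounded subset of $\theta_\sigma$. Any absolute recursion of length ${<}\theta_\sigma$ on such a set and $A \rest (\sigma+1)$ can then be expressed by a single $\sigma$-term. All the terms we describe are of this kind.

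We define $\bbQ_\beta$ by recursion on $\beta \leq \lambda$. A condition is a pair $p = (p^0,p^1)$ such that:
\begin{enumerate}
\item $p^0$ is a countable partial function from $(\calL \cap \beta) \times \kappa \times \omega_1$ to $\omega_1$.
\item $p^1$ assigns $\sigma$-terms to at most $\kappa$ many levels $\sigma$ with $\sigma+1<\beta$. We write $p(\sigma)$ for the value of $p^1(\sigma)$, which is trivial if $\sigma \notin \dom p^1$.
\item $p$ has a \emph{schedule}. This is a sequence of $\bbQ_{\sigma+1}$-names $\dot k_\sigma$ for countable ordinals, $\sigma \in \dom p^1$, such that for $\tau<\sigma$, $\bbQ_{\sigma+1}$ forces that if $p(\tau)$ and $p(\sigma)$ are nontrivial, then $\dot k_\tau \neq \dot k_\sigma$.
\end{enumerate}
We put $q \leq p$ when $q^0 \supseteq p^0$ and $q \rest (\sigma+1) \Vdash q(\sigma) \leq p(\sigma)$ for all $\sigma \in \dom p^1$. Let $\bbQ = \bbQ_\lambda$. Thus a condition is forced to be nontrivial at no more than $\aleph_1$ levels, though it need not decide which ones.

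\begin{lemma}
\label{basic}
Let $\gamma \leq \beta \leq \lambda$.
\begin{enumerate}
\item\label{b-proj} If $p \in \bbQ_\beta$ and $r \leq p \rest \gamma$ in $\bbQ_\gamma$, then $r \conc (p \rest [\gamma,\beta))$ is a condition below $r$ and $p$.
\item\label{b-closed} Every descending $\omega$-sequence in $\bbQ_\beta$ has a lower bound whose first component is the union of the first components.
\item\label{b-obey} If $G \subseteq \bbQ_\beta$ is generic, then $p \in G$ if and only if $p^0$ agrees with the functions $c_\sigma$ and each $p(\sigma)$ is an initial segment of $(g_\sigma,C_\sigma)$.
\item\label{b-onto} For $\sigma+1<\beta$, $g_\sigma$ is forced to map $\kappa$ onto $\sigma$, and $C_\sigma$ to be club in $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a sequence of terms is forced to be trivial wherever countably many given conditions $p_n$ are all trivial. Then it has a schedule: at $\sigma$, code the least $n$ with $p_n(\sigma)$ nontrivial together with the value of a schedule for $p_n$. This supplies schedules for all the conditions in this proof.

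Item (\ref{b-proj}) is as usual. For (\ref{b-closed}), take at $\sigma$ a term for the limit of the values $p_n(\sigma)$ if they form a chain, and for the trivial condition otherwise. For (\ref{b-obey}), suppose $r$ forces the stated property of $p$. Define $q$ by letting $q^0 = r^0 \cup p^0$, and letting $q(\sigma)$ be $p(\sigma)$ if this extends $r(\sigma)$, and $r(\sigma)$ otherwise. By (\ref{b-proj}), $r \rest (\sigma+1)$ forces that $p(\sigma)$ and $r(\sigma)$ are comparable, so $q \leq r,p$. The same holds for every extension of $r$, and so $r$ forces $p \in G$. For (\ref{b-onto}), any member of $\bbC_\sigma$ has a canonical extension that has a given ordinal in its range and a large successor ordinal in its closed set.
\end{proof}

By DC, $\bbQ_\beta$ adds no countable sequences of members of $S$.

\begin{theorem}
\label{pres}
For each $\beta \leq \lambda$, $\bbQ_\beta$ preserves the regularity of $\kappa$.
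\end{theorem}

\begin{proof}
Let $p \in \bbQ$. Apply Theorem \ref{free} to a sufficiently elementary $M$ and any $z$ that includes $p$, $A_0$, $\la \theta_\sigma : \sigma \in \calL \ra$ and the iteration. By Theorem \ref{free}(\ref{f-end}) for $\sigma_0$, all the $X(d)$ have the same intersection $\alpha$ with $\kappa$. This is an ordinal of cofinality $\omega_1$. Since $\sigma$ is definable from $\nu_\sigma$, and conditions in $\bbQ_\sigma$ are canonically coded by subsets of $\nu_\sigma$, we also have
\begin{equation}
\label{local}
X(d) \cap (\bbQ_\sigma \cup \nu_\sigma \cup \{\sigma\}) \subseteq X(d \rest \sigma) \quad\text{for all } \sigma \in \calL.
\end{equation}
Enumerate $\calD \times \omega_1$ as $\la (d^\iota,k^\iota) : \iota<\kappa \ra$, and let $x_\iota = x(d^\iota,k^\iota)$. We will build a master condition $q$ for a model that is end-extended as the generic unfolds.

\textbf{The models.} By recursion, we use $A \rest \sigma$ to decide whether a level $\sigma$ is \emph{active}, and if so, to define an ordinal $\eta(\sigma)$. Say that $d \in \calD$ is \emph{available at $\beta$} if for all $(\tau,i) \in d$, $\tau$ is an active level below $\beta$ and $i<\eta(\tau)$. Let
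$$X_\beta = \bigcup \{ X(d) : d \text{ is available at } \beta \}.$$
This union is countably directed, so $X_\beta$ is a countably closed elementary submodel of $M$. We call $\sigma$ active if $\sigma \in X_\sigma$, and in that case we put
$$\eta(\sigma) = \sup \{ F^\sigma_\xi(\alpha)+1 : \xi \in X_\sigma \cap \nu_\sigma \}.$$
By (\ref{local}), a level $\sigma<\beta$ is active if and only if $\sigma \in X_\beta$.

Each active $\sigma$ receives a \emph{birthday} $b(\sigma)<\omega_1$. By Theorem \ref{free}(\ref{f-fin}), there is a least $\iota$ such that $x_\iota = \sigma$, and $d^\iota$ is available at $\sigma$ and has finitely many levels. Let $b(\sigma)$ be the index in our enumeration of $H_{\omega_1}$ of
$$\big( k^\iota,\ \{ (b(\tau),\pi_{\eta(\tau)}[d^\iota_\tau]) : \tau \text{ is a level of } d^\iota \} \big).$$
By induction, $b(\sigma)$ determines $d^\iota$ and $k^\iota$, so $b$ is injective. Hence there are at most $\aleph_1$ active levels, and by CH, at most $\aleph_1$ available sets at each stage. Thus if $\bbQ_\sigma$ preserves the regularity of $\kappa$, then $\eta(\sigma)<\kappa$, and so is
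$$\gamma(\sigma) = \sup \{ \iota+1 : d^\iota \text{ is available at } \sigma+1 \}.$$
If either ordinal equals $\kappa$, we say the construction \emph{breaks down}, and we make $q$ trivial from $\sigma$ on.

\textbf{The guesses.} For active $\sigma$ and $i<\omega_1$, let $u_{\sigma,i} = x_\iota$ if $c_\sigma(\alpha,i) = \pi_{\gamma(\sigma)}(\iota)$, $d^\iota$ is available at $\sigma+1$, and $x_\iota \in \bbQ$. If there is no such $\iota$, let $u_{\sigma,i}$ be trivial. In either case, $u_{\sigma,i} \in X_{\sigma+1}$.

Let $P_i$ consist of $\sigma_0$, the active levels with birthday below $i$, and the levels $\min(\calL \setminus \delta)$ for $\delta$ a limit point of these. Then $P_i$ is countable, and its members are active by the closure of the models. Whether $\sigma \in P_i$ depends only on $A \rest \sigma$. For each active $\tau$, there is a largest $\sigma \leq \tau$ in $P_i$, and we call $u_{\sigma,i}(\tau)$ the \emph{$i^{th}$ guess at $\tau$}.

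\textbf{The master condition.} For active $\tau$, form a chain in $\bbC_\tau$ as follows. First \emph{accept} $p(\tau)$. Then go through the guesses at $\tau$ in order, and accept each one that extends everything accepted so far. Let $q(\tau)$ be the limit of this chain, if that is a condition. In all other cases, let $q(\tau)$ be trivial. Let $q^0 = p^0$.

All active levels lie in $\calL^*$. The recursion up to $\tau$ uses $A \rest (\tau+1)$, the levels up to $\tau$ and the ordinals $\nu_\sigma$ attached to them, the sets $d^\iota$ with no level above $\tau$, those $x_\iota$ that are ordinals $\leq \tau$, and the restrictions $x_\iota \rest (\tau+2)$ of those that are conditions. So $q(\tau)$ is given by a $\tau$-term. The birthdays provide a schedule, and thus $q \in \bbQ$.

We will show that for each $\beta \leq \lambda$, $q \rest \beta$ forces the following about the generic $G_\beta \subseteq \bbQ_\beta$:
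\begin{itemize}
\item[$(*)_\beta$] For every dense $D \subseteq \bbQ$ in $X_\beta$, there is $u \in D \cap X_\beta$ such that $u \leq p$, $u \rest \beta \in G_\beta$, and if $\beta = \sigma+1$ for an active $\sigma$, then $u(\sigma)$ is accepted at $\sigma$.
\end{itemize}
Such a $u$ is compatible with every member of $G_\beta$. So $(*)_\beta$ implies:
\begin{equation}
\label{gen}
\parbox{0.82\textwidth}{If $\dot\xi \in X_\beta$ is a $\bbQ$-name for an ordinal, and a condition in $G_\beta$ forces $\dot\xi = \xi$, then $\xi \in X_\beta$.}
\end{equation}
This suffices for the theorem. For if $p \in \bbQ_\beta$ and $z$ includes a $\bbQ_\beta$-name $\dot f$ for a function from $\omega_1$ to $\kappa$, then $q \rest \beta$ forces that $p \in G_\beta$ and $\ran \dot f \subseteq \alpha$.

We argue by induction on $\beta$, simultaneously for all choices of $p$ and of the system of models. By the induction hypothesis, $\bbQ_\sigma$ preserves the regularity of $\kappa$ for all levels $\sigma<\beta$, so the construction does not break down below $\beta$. In the next two claims, we work in an extension by some $G_\beta$ containing $q \rest \beta$.

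\begin{claim}
\label{inactive}
If $\sigma+1<\beta$ and the level $\sigma$ is not active, then $u(\sigma)$ is trivial for all $u \in \bbQ \cap X_\beta$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\sigma^*$ be the least member of $X_\beta \cap (\calL \cup \{\lambda\})$ above $\sigma$. No set available at $\beta$ has a level in $[\sigma,\sigma^*)$. So by (\ref{local}), $u' = u \rest \sigma^* \in X_\sigma$, and $X_\sigma$ contains a schedule for $u'$. Suppose $u'(\sigma)$ is nontrivial, and let $k$ be the value of the schedule at $\sigma$. There is a name in $X_\sigma$ for the unique level at which $u'$ is nontrivial and the schedule has value $k$. A condition in $G_{\sigma+1}$ forces this level to be $\sigma$. By (\ref{gen}) for $\sigma+1$, we get $\sigma \in X_{\sigma+1}$, so $\sigma$ is active after all.
\end{proof}

\begin{claim}
\label{active}
If $\sigma+1<\beta$ and $\sigma$ is active, then $q(\sigma)$ extends everything accepted at $\sigma$.
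\end{claim}

\begin{proof}[Proof of claim]
We must show that the limit $(g,C)$ of the accepted chain is a condition. Each member of the chain is $u(\sigma)$ for some $u \in X_{\sigma+1}$. By (\ref{gen}) for $\sigma+1$, its length is below $\alpha$, and its range is contained in $X_{\sigma+1}$. On the other hand, apply $(*)_{\sigma+1}$ to the dense sets from Lemma \ref{basic}(\ref{b-onto}). This shows that $\dom g = \alpha$, $C$ is unbounded in $\alpha$, and $g[\alpha] = X_{\sigma+1} \cap \sigma$.

It only remains to check (\ref{req}) at $\alpha$. By Theorem \ref{free}(\ref{f-long}), $s_\sigma(i) \in X_{\sigma+1}$ for all $i<\eta(\sigma)$, so $\ot(g[\alpha]) \geq \eta(\sigma)$. If $\xi \in g[\alpha] \cap \nu_\sigma$, then $\xi \in X_\sigma$ by (\ref{local}), and so $F^\sigma_\xi(\alpha)<\eta(\sigma)$.
\end{proof}

To prove $(*)_\beta$, suppose $r_0 \leq q \rest \beta$ forces that $d_0$ is available at $\beta$, and let $D \in X(d_0)$ be dense. Put $i_0 = 0$. Using countable closure and DC, we choose descending conditions $r_n \in \bbQ_\beta$, increasing sets $d_n \in \calD$, and increasing ordinals $i_n<\omega_1$, such that:
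\begin{itemize}
\item $r_{n+1}$ decides the sets $P_k \cap \beta$ for $k \leq i_n$, and the conditions $u_{\sigma,k}$ for $k \leq i_n$ and $\sigma \in P_k \cap \beta$.
\item All these objects are in $X(d_{n+1})$, and $r_{n+1}$ forces that $d_{n+1}$ is available at $\beta$.
\item $r_{n+1}$ forces that all levels of $d_{n+1}$ have birthday below $i_{n+1}$.
\item $\dom r^0_{n+1} \subseteq \calL \times \kappa \times i_{n+1}$.
\end{itemize}
Let $r$ be a lower bound as in Lemma \ref{basic}(\ref{b-closed}), let $d = \bigcup_n d_n$, and let $i = \sup_n i_n$. Then $r$ decides $P_i \cap \beta$ to be a set $P \subseteq X(d)$ that contains all levels of $d$. Moreover, $r^0$ has no entry of the form $(\sigma,\alpha,i)$.

For $k<i$, let $u_k \in \bbQ$ have empty first component and use the terms of $u_{\sigma,k}$ on $[\sigma,\sigma')$, whenever $\sigma<\sigma'$ are consecutive in $(P_k \cap \beta) \cup \{\lambda\}$. Thus $r$ forces that $u_k(\tau)$ is the $k^{th}$ guess at each active $\tau<\beta$. By countable closure, $\la u_k : k<i \ra$ and $r^0 \cap X(d)$ are in $X(d)$. By elementarity, there is $w \in \bbQ \cap X(d)$ such that $w^0 = p^0 \cup (r^0 \cap X(d))$, and such that for every level $\tau$, $w(\tau)$ is the limit of the countable chain obtained by applying the acceptance rule to $p(\tau)$ and $\la u_k(\tau) : k<i \ra$. Note that $w \leq p$. Choose $u \leq w$ in $D \cap X(d)$.

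We now extend $r$ so that $u$ supplies the $i^{th}$ guess. First add $u^0 \rest \beta$ to $r^0$. This is possible because $u^0 \subseteq X(d)$ and $u^0 \supseteq r^0 \cap X(d)$. It creates no entry $(\sigma,\alpha,i)$, since $\alpha \notin X(d)$. For $\sigma \in P$, let $\sigma'$ be its successor in $P \cup \{\lambda\}$. Then $d \rest \sigma' = d \rest (\sigma+1)$, so by (\ref{local}) there is $\iota(\sigma)$ such that
$$d^{\iota(\sigma)} = d \rest (\sigma+1) \quad\text{and}\quad x_{\iota(\sigma)} = u \rest \sigma'.$$
Go through the countable set $P$ in increasing order. At $\sigma$, extend the current condition below coordinate $\sigma$ to decide $\gamma(\sigma)$, and then add the entry
$$(\sigma,\alpha,i) \mapsto \pi_{\gamma(\sigma)}(\iota(\sigma)).$$
Earlier steps added no entries at coordinate $\sigma$, so this is allowed. At limit steps, use Lemma \ref{basic}(\ref{b-closed}). The resulting condition $r'$ forces that the $i^{th}$ guess at each active $\tau<\beta$ is $u(\tau)$.

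Suppose $r' \in G_\beta$. We show by induction on $\beta' \leq \beta$ that $u \rest \beta' \in G_{\beta'}$, using Lemma \ref{basic}(\ref{b-obey}). We have already taken care of $u^0$. So suppose $\tau+1<\beta$ and $u \rest (\tau+1) \in G_{\tau+1}$. If $\tau$ is not active, then $u(\tau)$ is trivial by Claim \ref{inactive}. If $\tau$ is active, then $u(\tau) \leq w(\tau)$, so $u(\tau)$ is accepted. By Claim \ref{active}, it is an initial segment of $q(\tau)$, and hence of $(g_\tau,C_\tau)$. Thus $u \rest \beta \in G_\beta$. Finally, if $\beta = \sigma+1$ and $\sigma$ is active, then $u(\sigma) \leq w(\sigma)$, so $u(\sigma)$ is accepted as well. This proves $(*)_\beta$.
\end{proof}

\section{Bounding on cofinality $\omega_1$}
\label{sec:main}

\begin{lemma}
\label{lambda}
$\bbQ$ forces that every function from $\kappa$ to $\lambda$ is bounded.
\end{lemma}

\begin{proof}
Let $\dot f$ be a name for such a function. By Lemma \ref{inacc}, $\lambda$ is regular in $S$, so $\bbQ = \bigcup_{\gamma<\lambda} \bbQ_\gamma$. For $p \in \bbQ$ and $\xi<\kappa$, let $h(p,\xi)$ be the least $\delta$ such that some extension of $p$ in $\bbQ_\delta$ forces $\dot f(\xi)<\delta$. For $\gamma<\lambda$, the set $\bbQ_\gamma \times \kappa$ injects into $\p(\zeta)$ for some $\zeta<\lambda$, so $h$ is bounded on it by Lemma \ref{inacc}. Hence there is $\delta<\lambda$ of cofinality $\kappa^+$ such that $h[\bbQ_\gamma \times \kappa] \subseteq \delta$ for all $\gamma<\delta$.

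For any $p \in \bbQ$, we have $p \rest \delta \in \bbQ_\gamma$ for some $\gamma<\delta$. So for each $\xi$, some extension of $p \rest \delta$ in $\bbQ_\delta$ forces $\dot f(\xi)<\delta$, and this extension is compatible with $p$. Thus $\ran \dot f \subseteq \delta$ is forced.
\end{proof}

\begin{theorem}
\label{main}
If ZFC is consistent with a supercompact cardinal, then ZFC+CH is consistent with Bounding on $\omega_2 \cap \cof(\omega_1)$.
\end{theorem}

\begin{proof}
Let $G \subseteq \bbQ$ be generic over $S$, and consider the inner model $L[A]$ of $S[G]$, which satisfies ZFC. It has the same reals as $V$, and it contains $A_0$. So it satisfies CH and agrees with $V$ about cofinalities below $\kappa$. By Theorem \ref{pres}, its $\omega_2$ is $\kappa$. By Lemma \ref{basic}(\ref{b-onto}) and Lemma \ref{lambda}, its $\omega_3$ is $\lambda$.

Let $f : \kappa \to \kappa$ be in $L[A]$. By condensation, $f \in L_\gamma[A]$ for some $\gamma<\lambda$. Take a level $\sigma$ with $\nu_\sigma>\gamma$, and let $\xi<\nu_\sigma$ be such that $f = F^\sigma_\xi$. For all sufficiently large $\beta<\kappa$, we have $\xi \in g_\sigma[\beta]$. If such a $\beta$ is in $C_\sigma$ and has cofinality $\omega_1$, then by (\ref{req}),
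\[ f(\beta)<\ot(g_\sigma[\beta]) = \psi_\sigma(\beta). \qedhere \]
\end{proof}

Recall from \cite{woodin} that a normal ideal on a successor cardinal $\kappa$ is \emph{weakly presaturated} if its generic embeddings always send $\kappa$ to the $\kappa^+$ of the ground model.

\begin{corollary}
Relative to a supercompact cardinal, the following are consistent together with CH:
\begin{enumerate}
\item The constant function with value $\omega_2$ has Galvin--Hajnal rank $\omega_3$ modulo $\ns_{\omega_2} \rest \cof(\omega_1)$.
\item Every normal ideal on $\omega_2$ concentrating on $\cof(\omega_1)$ is weakly presaturated.
\end{enumerate}
\end{corollary}

\begin{proof}
Modulo any normal ideal, $\psi_\gamma$ has rank $\gamma$ and represents $\gamma$ in every generic ultrapower. In the model of Theorem \ref{main}, these functions are cofinal among the functions from $\omega_2$ to $\omega_2$ modulo each ideal in question.
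\end{proof}

Our iteration adds a subset of $\omega_1$ at every level, so $2^{\omega_1} = \omega_3$ in $L[A]$. Also, a reading may deviate from a ground-model label function at only countably many levels, which ties the method to countably closed models.

\begin{question*}
Is Bounding on $\omega_2 \cap \cof(\omega_1)$ consistent with GCH? Is Bounding on $\omega_3 \cap \cof(\omega_2)$ consistent?
\end{question*}

\end{document}
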